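\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\loc}{\mathrm{loc}}

\title{The Ricci flow on the sphere marked by a measure,\\ and its exact rate in the semi-stable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behavior of the Ricci flow on the $2$-sphere when the marked points are replaced by an arbitrary positive measure of mass less than $2$, and the initial metric is only integrable. The limit is a metric of constant twisted curvature, a football, a shrinking soliton or, after rescaling, a conical cigar, according to the mass of the heaviest atom. In the semi-stable case we find the exact asymptotics. For $k\ge3$ marked points, the deviation of the curvature from its limit is asymptotic to $1/t$, and the light points collide at the rate $t^{-1/2}$, forming an explicit flat cone metric. No semi-stable marking other than two equal atoms converges faster.
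\end{abstract}

\section{Introduction}

When a geometric structure carries no canonical metric, a natural flow on it has to degenerate. One would like to know what it degenerates to, and how fast. For the Ricci flow, the simplest setting for these questions is the sphere with $k\ge3$ marked points $p_j$, of weights $\beta_j\in(0,1)$ with $\sum\beta_j<2$. Let $\beta$ be the largest weight and $\beta'$ the sum of the others. By Troyanov \cite{Tr2} and Luo-Tian \cite{LT}, a metric of constant curvature with cone angles $2\pi(1-\beta_j)$ exists exactly when $\beta<\beta'$. The flow preserving the cone angles was constructed by Yin \cite{Y} and by Mazzeo, Rubinstein and Sesum \cite{MRS}. For regular initial metrics, the following is known.

\smallskip
$\bullet$ If $\beta<\beta'$, the flow converges to the metric of constant curvature \cite{MRS,PSSW1}.

$\bullet$ If $\beta\ge\beta'$, Phong, Song, Sturm and Wang \cite[Theorem 1.1]{PSSW1} proved Gromov-Hausdorff convergence to a football ($\beta=\beta'$) or to a shrinking soliton ($\beta>\beta'$).

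$\bullet$ The same authors showed in \cite{PSSW2} that this soliton has weights $\beta$ and $\beta'$.

\smallskip
These results give no rate in the semi-stable case, and they do not describe how the light points collide. They are also confined to finitely many points, to weights less than $1$, and to regular initial data. We shall remove these three restrictions and compute the semi-stable asymptotics.

\medskip
We use the normalizations of \cite{PSSW1}. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $dA=dd^c|z|^2$. A metric $g=w|dz|^2$ is identified with the form $w\,dA$, and $\Ric(g)=-dd^c\log w$ is taken in the sense of currents on $S^2$. The round metric $\omega=2(1+|z|^2)^{-2}dA$ has area $2$. A \emph{marking} is a positive Borel measure $\mu$ on $S^2$ of mass $m<2$. The flow is
\begin{equation}\label{flow}
\partial_tg=-\Ric(g)+\mu+\gamma g,\qquad \gamma=1-\frac m2,\qquad \int g(0)=2,
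\end{equation}
and the curvature $R$ is defined by $Rg=\Ric(g)-\mu$. For $\mu=\sum\beta_j[p_j]$ this is the flow of \cite{PSSW1}. In general $\mu$ may have a dense set of atoms, and any diffuse part.

Let $\beta=\max_p\mu(\{p\})$ and $\beta'=m-\beta$. We choose the coordinate so that $\mu(\{\infty\})=\beta$, and we put $\mu'=\mu|_\C$. We assume $\beta\le1$. Nothing is lost by this: at an atom of mass greater than $1$, the time average of $\log w$ would have a logarithmic pole which, by Jensen's inequality, forces infinite area. In \S2 we construct the flow for every nonnegative $g(0)\in L^1$. For smooth or conical data it is the usual one.

\begin{definition}
A marking with $m>0$ is stable if $\beta<\beta'$, semi-stable if $\beta=\beta'$, unstable if $\beta'<\beta<1$, and cuspidal if $\beta=1$.
\end{definition}

For a signed measure $\kappa$ on $S^2$, put
$$U_\kappa(z)=\int\log\frac{|z-p|^2}{(1+|z|^2)(1+|p|^2)}\,d\kappa(p),\qquad g_\mu=e^{-U_\mu}\omega .$$
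We say that $(g_j,\mu_j)$ \emph{converges strongly} if $\mu_j$ converges weakly, while $\log(g_j/g_{\mu_j})$ and $R_j$ converge uniformly on $S^2$. This implies uniform convergence of the distance functions (see \S2.1), and so Gromov-Hausdorff convergence.

\begin{theorem}\label{main}
Let $\mu$ be any marking with $m>0$ and $\beta\le1$, and let $g(0)\ge0$ be any integrable form of area $2$. The following hold as $t\to\infty$.
\begin{enumerate}
\item If $\mu$ is stable, then $(g(t),\mu)$ converges strongly to $(g_\infty,\mu)$, where $g_\infty$ is the unique solution of $\Ric(g)=\gamma g+\mu$.
\item If $\mu$ is semi-stable or unstable, there are complex affine maps $A_t$ such that $A_t^*(g(t),\mu)$ converges strongly to $(g_{sol},\beta'[0]+\beta[\infty])$. Here $g_{sol}$ is the rotationally symmetric shrinking soliton with these weights. For $\beta=\beta'$ it is the football $g_*=2\gamma|z|^{-2\beta}(1+|z|^{2\gamma})^{-2}|dz|^2$.
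\item If $\mu$ is cuspidal, there are complex affine maps $A_t$ and numbers $\lambda_t\to\infty$ such that $A_t^*\mu'\to\beta'[0]$ and $\lambda_tA_t^*g(t)$ converges, in $L^1_\loc(\C)$ and in the pointed Gromov-Hausdorff sense, to the conical cigar $|z|^{-2\beta'}(1+|z|^{2-2\beta'})^{-1}|dz|^2$.
\end{enumerate}
\end{theorem}

In the semi-stable case $\gamma=1-\beta$. We set
$$Y(z)=\frac{1-|z|^{2\gamma}}{1+|z|^{2\gamma}},\qquad M=\int|p|^{2\gamma}d\mu'(p),\qquad N(r)=\int\frac{|p|^{2\gamma}}{r^{2\gamma}+|p|^{2\gamma}}\,d\mu'(p),$$
and we define the conformal scale $r(t)>0$ by $\int Y(z/r(t))\,g(t)=0$. When $M<\infty$, we introduce the following metric on $\C$ and its area deficit:
$$g_\flat=\exp\Big(-\int\log|z-p|^2d\mu'(p)\Big)|dz|^2,\qquad D=\lim_{\varrho\to\infty}\int_{|z|<\varrho}\big(|z|^{-2\beta}dA-g_\flat\big).$$

\begin{theorem}\label{main2}
Let $\mu$ be semi-stable, with $\mu'$ not a point mass. Then $\varepsilon(t)=\sup_{S^2}|R(t)-\gamma|$ satisfies
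$$\liminf_{t\to\infty}\,t\,\varepsilon(t)\ge1 .$$
More precisely, $R(z,t)-\gamma=\varepsilon(t)\big(Y(z/r(t))+o(1)\big)$ uniformly in $z$, and the following hold.
\begin{enumerate}
\item If $M<\infty$, then $0<D<\infty$ and $t\,\varepsilon(t)\to1$. With $\Lambda=3\gamma^2D$, we have $r(t)^{2\gamma}\sim\Lambda t$ and, uniformly on the sphere,
$$g(t)=(1+o(1))\,\frac{2\gamma\Lambda t}{(\Lambda t+|z|^{2\gamma})^2}\;g_\flat .$$
\item If $M=\infty$, then $\varepsilon(t)\sim3N(r(t))$ and $\displaystyle t\sim\frac{2\gamma}3\int_1^{r(t)}\frac{d\varrho}{\varrho N(\varrho)}$.
\end{enumerate}
\end{theorem}

The first alternative covers every semi-stable pair of \cite{PSSW1}. There $g_\flat$ is the complete flat metric with cone points at the light points, and these collide according to the law
$$\sqrt t\;d_{g(t)}(p_i,p_j)\longrightarrow\sqrt{2/(3\gamma D)}\;d_{g_\flat}(p_i,p_j),$$
whatever the initial metric. Area deficits of this kind appear in Thurston's study of colliding cone points \cite{Th}. The second alternative produces slower rates. If $\mu'(\{|z|>r\})\sim r^{-2\gamma\vartheta}$ with $0<\vartheta<1$, then $t\varepsilon\to1/\vartheta$. If this tail is asymptotic to $(\log r)^{-a}$ with $a>0$, then $\varepsilon$ has order $t^{-a/(1+a)}$.

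\medskip
Let us mention the closest other work. For smooth $\mu$, convergence is due to Hamilton \cite{H} and Chow \cite{Ch} when $\mu=0$, and to Collins-Sz\'ekelyhidi \cite{CS} in the twisted case. On a K-semistable Fano manifold with smooth polystable degeneration, Lam \cite{L} recently described the K\"ahler-Ricci flow up to a bounded error in the Mabuchi distance. His hypotheses exclude cone singularities, and Theorem \ref{main2} has a relative error tending to $0$. A cusp with no other marking corresponds to the maximal solution of the logarithmic diffusion equation. Its cigar profile was established for compactly supported data by Daskalopoulos-del Pino \cite{DP} and Daskalopoulos-Sesum \cite{DS2}. Our concern in Theorem \ref{main}(3) is the rest of the marking, all of which gathers at the tip. We do not treat cone angles above $2\pi$, nor rates in the other three cases.

\medskip
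In \S2 we construct the flow. In \S3 we prove Perelman's estimates, using conformal barycenters in place of the $W$-functional. Parts (1) and (2) of Theorem \ref{main} are proved in \S4, where the limit is identified from the motion of the barycenter in hyperbolic space. Theorem \ref{main2} is proved in \S5, and the cuspidal case is treated in \S6.

\section{The Ricci flow with a measure as marking}

\subsection{Potentials}

We have $dd^cU_\kappa=\kappa-\frac12\kappa(S^2)\omega$, so a metric with Ricci current $\kappa$ has the form $e^{c-U_\kappa}\omega$. If $\kappa\ge0$, then $U_\kappa\le0$, and $e^{-U_\kappa}$ is not integrable near an atom of mass at least $1$. Norms refer to $\omega$ unless stated otherwise. The next lemma is standard; compare \cite{BM}.

\begin{lemma}\label{pot}
Let $\kappa_j=\kappa_j^+-\kappa_j^-$, where $\kappa_j^\pm\ge0$ converge weakly to $\kappa^\pm$, and let $\kappa=\kappa^+-\kappa^-$.

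{\rm (1)} $U_{\kappa_j}\to U_\kappa$ in $L^p$ for all $p<\infty$.

{\rm (2)} If $q\ge1$ and $q\kappa^+(\{a\})<1$ for all $a$ in a compact set $K$, then $e^{-U_{\kappa_j}}\to e^{-U_\kappa}$ in $L^q(K)$.

{\rm (3)} If $e^{c_j-U_{\kappa_j}}$ has a nonzero limit in $L^1_\loc(\C)$, then $c_j$ converges.
\end{lemma}

\begin{proof}
The kernel depends continuously on its pole as an element of $L^p$, which gives (1), and (1) gives (3). For (2), choose $q'>q$ and cover $K$ by small discs whose doubles have $\kappa_j^+$-mass at most a fixed number below $1/q'$ for large $j$. Jensen's inequality bounds $e^{-U_{\kappa_j}}$ in $L^{q'}$ on each disc, and Vitali's theorem applies.
\end{proof}

By Reshetnyak's convergence theorem \cite[Theorem 7.3.1]{Re}, if $K$ is a closed disc or $S^2$, and $\kappa^+$ has no atom of mass at least $1$ in $K$, then the length metrics of $e^{-U_{\kappa_j}}\omega$ on $K$ converge uniformly. This yields all the assertions about Gromov-Hausdorff convergence.

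\subsection{Smooth markings}

Let $\mu\ge0$ and $g(0)$ be smooth. The flow then exists for all time \cite{CS}. Write $\Delta f=f_{z\bar z}/w$, $\nabla f=w^{-1}f_{\bar z}\partial_z$, $|\nabla f|^2=|f_{\bar z}|^2/w$ and $\Box=\partial_t-\Delta$. For a vector field $X\partial_z$, put $|\bar\partial X|=|X_{\bar z}|$. For real $f$, Bochner's formula reads
\begin{equation}\label{boch}
\Delta|\nabla f|^2=|\bar\partial\nabla f|^2+(\Delta f)^2+2\,{\rm Re}\langle\nabla\Delta f,\nabla f\rangle+(R+\mu/g)|\nabla f|^2 .
\end{equation}
Define a form $\rho$ of area $2$, the Ricci potential $v$, and a number $H\ge0$ by
\begin{equation}\label{rho}
\rho=Z^{-1}e^{-\gamma U_g}g_\mu,\qquad g=e^v\rho,\qquad H=-\tfrac12\int v\rho=\tfrac12\int(e^v-1-v)\rho ,
\end{equation}
where $Z$ is a normalizing constant. Then $\Ric(\rho)=\gamma g+\mu$, and
\begin{equation}\label{evol}
R=\gamma-\Delta v,\qquad\partial_t\log\rho=-\gamma(v+H),\qquad\Box v=\gamma(v+H),\qquad\Box R=R(R-\gamma).
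\end{equation}
In particular $R\ge-1/t$. As $v$ vanishes somewhere, $|v|\le\osc v$. The following is a version of the smoothing lemma of \cite{PSSWe}.

\begin{lemma}\label{smooth}
Let $a=\osc v(t_0)\le a_0$. Then $\osc v(t_0+t)\le e^{\gamma t}a$ for $t\ge0$. For $0<\delta\le t\le1$,
$$|\nabla v|+|R-\gamma|+|\nabla R|\le C(a_0,\delta)\,a\qquad\text{at time }t_0+t .$$
\end{lemma}

\begin{proof}
Take $t_0=0$. Let $f$ solve $\Box f=\gamma f$ with $f(0)=v(0)$. Then $f-v$ depends only on time, and the first claim is the maximum principle. Put $S=R-\gamma=-\Delta f$. By \eqref{boch} and $\mu\ge0$,
$$\Box|\nabla f|^2\le\gamma|\nabla f|^2-S^2,\qquad\Box S=S^2+\gamma S,\qquad\Box|\nabla S|^2\le(4S+\gamma)|\nabla S|^2 .$$
The maximum principle for $t|\nabla f|^2+f^2$ gives $t|\nabla f|^2\le Ca^2$. Next, $G=S+2|\nabla f|^2$ satisfies $\Box G\le\gamma G-S^2\le C-G^2/4$ for $t\ge\delta/4$. Together with $R\ge-1/t$, this gives $|S|\le C$ for $t\ge\delta/2$. From then on $\Box S^2\le CS^2-2|\nabla S|^2$. With $\theta=t-\delta/2$ and $1\ll C_1\ll C_2$, the function $W=\theta^2|\nabla S|^2+C_1\theta S^2+C_2|\nabla f|^2$ therefore satisfies $\Box W\le\gamma W$. Hence $W\le Ca^2$.
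\end{proof}

\subsection{General markings}

We shall also use the unnormalized flow $\hat g(s)=e^{-\gamma t}g(t)$, where $s=(1-e^{-\gamma t})/\gamma$. It solves $\partial_s\hat g=-\Ric(\hat g)+\mu$ and loses area at the rate $2-m$. By scaling, its initial area may be arbitrary. In the smooth case its curvature satisfies $\Box R=R^2$, so $R\ge-1/s$.

For $\beta<1$, we call $g=e^ug_\mu$ a \emph{bounded solution} if $u$ is bounded on compact time intervals, $g(t)$ is weakly continuous, and \eqref{flow} holds in distributions. The solutions in \cite{Y,PSSW1} are of this kind. We construct bounded solutions by smoothing the marking, as Liu and Zhang \cite{LZ} do for conical flows.

\begin{proposition}\label{exist}
If $\beta<1$ and $u(0)$ is bounded, there is a unique bounded solution on $[0,\infty)$. It is a limit of smooth flows, along which $u,v,R$ converge locally uniformly on $S^2\times(0,\infty)$. In particular it satisfies Lemma \ref{smooth}, the bound $R\ge-1/t$, and the first three equations in \eqref{evol}.
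\end{proposition}

\begin{proof}
Mollify $\mu$ over the rotation group, and approximate $u(0)$ boundedly almost everywhere by smooth functions, keeping the area equal to $2$. By Lemma \ref{pot}, $g_{\mu_\epsilon}\to g_\mu$ in $L^q$ for some $q>1$. So $U_g$ and $v$ are uniformly bounded at $t=0$. By Lemma \ref{smooth} and \eqref{evol}, the functions $v$, $\log(\rho/g_{\mu_\epsilon})$ and $u$ are uniformly bounded on finite time intervals. Thus $g$ is bounded in $L^q$ and $U_g$ in $W^{2,q}$. At positive times, Lemma \ref{smooth} bounds $v$ and $R$ in $W^{1,2q}$. Hence $u,v,R$ are equicontinuous in space. As $\partial_tu=\gamma-R$, a subsequence converges to a bounded solution. The convergence of $R$ follows from its precompactness and from $Rg=\gamma\omega-dd^cu$.

Given two unnormalized bounded solutions $\hat g_i=e^{u_i}g_\mu$ with the same initial value, put $\Psi=\int_0^s(u_1-u_2)$. Then $dd^c\Psi=\hat g_1-\hat g_2$. The Dirichlet energy $-\int\Psi\,dd^c\Psi$ is Lipschitz in $s$, with derivative $-2\int(u_1-u_2)(\hat g_1-\hat g_2)\le0$ almost everywhere. So it vanishes, and $\hat g_1=\hat g_2$.
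\end{proof}

For smooth flows with markings $\mu_1,\mu_2$, and for $s'\le s$, Kato's inequality gives
\begin{equation}\label{contr}
\int(\hat g_1-\hat g_2)_+(s)\le\int(\hat g_1-\hat g_2)_+(s')+(s-s')\,(\mu_1-\mu_2)_+(S^2).
\end{equation}
Mollification does not increase the last term, so \eqref{contr} holds for bounded solutions. The data of Proposition \ref{exist} are dense among all pairs $(g(0),\mu)$ with $\beta\le1$, for the $L^1$ and total variation norms. \emph{We define the flow for general data as the unique continuous extension.} It satisfies \eqref{contr}. If $\beta<1$, it follows that the smooth flows with markings $\mu_\epsilon$ converge to it in $L^1$ whenever their initial metrics do. The next proposition is in the spirit of the smoothing results of \cite{GZ,TY}.

\begin{proposition}\label{rough}
At positive times before extinction, $\hat g(s)=e^{c(s)-U_{\mu+\sigma(s)}}\omega$, where $\sigma$ is a signed measure of mass $2-m$ with $\sigma\ge-\hat g/s$, and $\partial_s\hat g=-\sigma$. The function $u=\log(\hat g/g_\mu)$ is locally bounded above away from an atom of $\mu$ of mass $1$. If $\beta<1$, the flow is a bounded solution for $s>0$.
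\end{proposition}

\begin{proof}
The first assertion holds for bounded solutions, and it passes to the limit by Lemma \ref{pot}, with $c(s)$ locally bounded. For a bounded solution, $u-\log s$ is nonincreasing, so $u(s)\le1+s^{-1}\int_0^su$. The equation gives $\int_0^su=U_{\hat g(s)}-U_{\hat g(0)}+c'$. Since $g_\mu\ge\omega$, Jensen's inequality bounds $\int u\,\omega$ above in terms of the area, so $c'\le Cs$. Starting at time $s'$ instead of $0$, we get
$$\hat g(s)\le C\exp\big(-U_{\hat g(s')}/(s-s')\big)\,g_\mu ,$$
and this passes to the limit. Take $s'=0$. As $\hat g(0)$ has no atoms, Lemma \ref{pot} shows that, away from an atom of mass $1$, $\hat g(s)$ is locally in $L^q$ for some $q>1$. So $U_{\hat g(s)}$ is locally bounded there. Taking $s'=s/2$ now bounds $u$ above. If $\beta<1$, then also $u=c-U_\sigma\ge c+U_{\hat g}/s$ is bounded below.
\end{proof}

\section{Perelman's estimates for general markings}

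In \S\S3--5 we assume $\beta<1$. After a shift of time, $g(t)$ is a bounded solution.

\subsection{The Poincar\'e inequality}

In the smooth case the next lemma is Futaki's inequality \cite{F}, together with the well-known monotonicity of $H$.

\begin{lemma}\label{poinc}
At any positive time, a real $f\in W^{1,2}$ with $\int f\rho=0$ satisfies
$$\mathcal E(f):=\int(|\nabla f|^2-\gamma f^2)\rho\ge0 .$$
If equality holds, then $\nabla f$ is a holomorphic vector field. Moreover $\dot H=-\frac12\mathcal E(v+H)$.
\end{lemma}

\begin{proof}
Suppose first that everything is smooth. The operator $\mathcal Lf=\Delta f-w^{-1}v_zf_{\bar z}$ is self-adjoint on complex $L^2(\rho)$, and
$$\int|\mathcal Lf|^2\rho=\int|\bar\partial\nabla f|^2\rho+\int(\gamma+\mu/g)|\nabla f|^2\rho .$$
So the nonzero eigenvalues $\lambda$ of $-\mathcal L$ are at least $\gamma$, and $\mathcal E(f)=\sum(\lambda-\gamma)|f_\lambda|^2\ge0$. Put $f'=\gamma(-\mathcal L)^{-1}f$. The eigenfunction expansion gives $\int|\nabla(f-f')|^2\rho\le\mathcal E(f)$ and $\int|\bar\partial\nabla f'|^2\rho\le\gamma\mathcal E(f)$. Write $\rho=\varrho\,dA$ in a chart. For a test function $\chi$, the Cauchy-Schwarz inequality yields
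$$\Big|\int w^{-1}f_{\bar z}\chi_{\bar z}\,dA\Big|^2\le2\,\mathcal E(f)\int\big(|\chi|^2+w^{-1}|\chi_{\bar z}|^2\big)\varrho^{-1}dA .$$
In the approximation of Proposition \ref{exist}, $v$ converges uniformly, $\rho$ converges in $L^q$, and $1/w$, $1/\varrho$ converge boundedly in measure. So both inequalities pass to the limit, and Weyl's lemma settles the equality case. The formula for $\dot H$ follows from \eqref{evol} and $\int|\nabla v|^2\rho=\int(\Delta v)\rho$.
\end{proof}

\subsection{Barycenters}

A nonzero non-atomic positive measure on $S^2=\partial\mathbb H^3$ has a conformal barycenter in $\mathbb H^3$ \cite{DE}. The barycenter is M\"obius equivariant, and continuous under weak convergence of such measures. It is the origin $o$ exactly when the measure is \emph{balanced}, that is, has center of mass $0$ in $\mathbb R^3$.

\begin{lemma}\label{comp}
Consider a family of positive time slices of bounded solutions, with $m$ fixed, $v\ge-C$, and $\rho$ balanced. Then every weak limit of the measures $\gamma g+\mu$ has all its atoms of mass less than $1$. Moreover $Z$ is bounded, and $\rho/\omega$ is bounded away from $0$ and bounded in $L^q$ for some $q>1$.
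\end{lemma}

\begin{proof}
We have $\rho=Z^{-1}e^{-U_\kappa}\omega$, where $\kappa=\gamma g+\mu$ has mass $2$. Suppose that the limit of a sequence $\kappa_j$ has an atom of mass at least $1$. By Fatou's lemma $Z_j\to\infty$. By Lemma \ref{pot}, $\rho_j$ concentrates at such atoms, of which there are at most two. Being balanced, $\rho_j$ tends to $[a]+[a']$ for two antipodal points. Let $f$ be smooth, equal to $1$ near $a$ and to $-1$ near $a'$. Lemma \ref{poinc} gives
$$2\gamma+o(1)\le\int|\nabla f|^2\rho_j\le e^C\int|f_z|^2dA .$$
This is absurd, since points have zero capacity. The weak closure of the family $\{\kappa\}$ is compact, so the masses of the atoms are bounded away from $1$. The rest follows from Lemma \ref{pot} and $U_\kappa\le0$.
\end{proof}

Let $b(t)$ be the barycenter of $\rho_t=\rho(t)$, and choose M\"obius maps $\phi_t$ with $\phi_t(o)=b(t)$.

\begin{proposition}\label{perel}
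For large $t$, the quantities $|v|$, $|\nabla v|$, $|R|$, $|\nabla R|$ and $d(b(t),b(t'))$, $|t-t'|\le1$, are uniformly bounded. Moreover $\phi_t^*g(t)$ is bounded in $L^q$ for some $q>1$.
\end{proposition}

\begin{proof}
The first step is Perelman's \cite{ST}. For $t\ge1$ we have $R\ge-1$ and $0\le H\le H(1)$. So $y=v+C_1$ satisfies $\partial_ty\le\gamma y$ for a suitable $C_1$. If $y$ were negative somewhere, $v$ would tend to $-\infty$ uniformly on an open set. By \eqref{evol}, the $\rho$-area of this set would tend to infinity. Hence $v\ge-C_1$, and Lemma \ref{comp} applies to $\phi_t^*g(t)$, with some exponent $q$.

Fix $L\ge1$ so large that $1+\eta:=(1-e^{-\gamma L})^{-1}<q$. For $t\le t'\le t+L$, \eqref{evol} gives $\rho_{t'}\le C\rho_t$. So $\phi_t^*\rho_{t'}$ is bounded in $L^q$, and its barycenter is bounded. This bounds $d(b(t),b(t'))$. In particular $\phi_t^*\rho_{t-L}$ is bounded in $L^q$.

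Since $y(t-s)\ge e^{-\gamma s}y(t)$,
\begin{equation}\label{back}
\log\frac{\rho_{t-L}}{\rho_t}=\gamma\int_{t-L}^t(v+H)\ge\frac{y(t)}{1+\eta}-\gamma C_1L .
\end{equation}
Therefore $g(t)\le C\rho_{t-L}^{1+\eta}\rho_t^{-\eta}$, and $\phi_t^*g(t)$ is bounded in $L^{q/(1+\eta)}$. The same then holds for $\phi_t^*g(t-L)$. After pulling back by $\phi_t$, the left side of \eqref{back} is $\gamma(U_{\phi_t^*g(t)}-U_{\phi_t^*g(t-L)})$ plus a constant. It thus has bounded oscillation. It vanishes somewhere, because both forms have area $2$. So \eqref{back} bounds $v$ above, and Lemma \ref{smooth} gives the other estimates.
\end{proof}

\begin{lemma}\label{limit}
Let $t_j\to\infty$, and let $\phi_j$ be M\"obius maps with $\phi_j^{-1}b(t_j)$ bounded. A subsequence of $\phi_j^*(g(t_j+t),\mu)$ converges strongly, for each $t\in\mathbb R$, to a bounded solution $(g_\infty(t),\mu_\infty)$. The vector field $\nabla v_\infty(t)$ is holomorphic for all $t$.
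\end{lemma}

\begin{proof}
After pulling back, $u=v-\gamma U_g-\log Z$ is bounded on compact time intervals, and the atoms of any limiting marking have mass less than $1$. Compactness follows as in Proposition \ref{exist}. Since $H$ is nonnegative and nonincreasing, it is constant along the limit. Now apply Lemma \ref{poinc}.
\end{proof}

\section{The stable, semi-stable and unstable cases}

\subsection{Solitons and stationary metrics}

We use Troyanov's theorem \cite{Tr1}: a metric of constant positive curvature on $S^2$ with one or two cone points, of angles less than $2\pi$, has two cone points of equal angle and is a football.

For $0\le\beta'\le\beta<1$, define $c$ and $\Theta$ by
$$\Theta(x)=e^{-cx}\int_0^x(1-\beta'-\gamma y)e^{cy}dy,\qquad\Theta(2)=0 .$$
The mean of $y\in[0,2]$ for the weight $e^{cy}$ increases with $c$, and it must equal $(1-\beta')/\gamma\in[1,2)$. So $c\ge0$ is unique, and $c=0$ only if $\beta=\beta'$. Let $x(\xi)$ solve $x'=\Theta(x)$ with $x(0)=1$. We set $g_{sol}=|z|^{-2}x'(\log|z|^2)|dz|^2$.

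\begin{lemma}\label{sol}
Suppose that the marking $\mu_\infty$ in Lemma \ref{limit} is supported on at most two points, with masses $\beta'\le\beta$. After a M\"obius map, $\mu_\infty=\beta'[0]+\beta[\infty]$, and for $t\ge0$ the metric $g_\infty(t)$ is the pull-back of $g_{sol}$ by $z\mapsto e^{-ct/2}z$. In particular, the barycenter moves along the axis toward the heavier pole with speed $c/2$.
\end{lemma}

\begin{proof}
Let $X=\nabla v$ at $t=0$. If $X=0$, use Troyanov's theorem. Otherwise, $X$ vanishes at the atoms because $|X|_g$ is bounded. Off the atoms, $w$ and $v$ are $C^2$ by elliptic regularity, so $X$ vanishes at the maximum and at the minimum of $v$. Thus $X$ has exactly two zeros, which include the atoms. We may assume that $X=-cz\partial_z$ for some complex $c$, and that $\mu_\infty=\beta'[0]+\beta[\infty]$.

Now $\bar zv_{\bar z}=-c|z|^2w$. Integrating the imaginary part over circles shows that $c$ is real, and then $v$ and $w$ are radial. Let $x(\xi)$ be the area of $\{\log|z|^2<\xi\}$, and write $x'=\Theta(x)$. Then $v=-cx+{\rm const}$. Integrating $\Ric(g)=\gamma g+\mu_\infty-dd^cv$ over discs gives $\Theta_x+c\Theta=1-\beta'-\gamma x$, with $\Theta(0)=\Theta(2)=0$. So $g_\infty(0)$ is a dilate of $g_{sol}$. The flow reads $\partial_tx=v'$, and $x(\xi-ct)$ solves it. We conclude by uniqueness.
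\end{proof}

We also use the convergence property of M\"obius maps. If $\phi_j$ leaves every compact set, then along a subsequence there are points $p,q\in S^2$ such that $\phi_j^{-1}\to q$ locally uniformly off $p$, and $\phi_j^{-1}(o)\to q$. Passing to a further subsequence, we get
\begin{equation}\label{degen}
\phi_j^*\mu\to m_0[p']+(m-m_0)[q],\qquad p'\ne q,
\end{equation}
where either $m_0=0$, or $m_0=\mu(\{p\})$ and $\phi_j^{-1}(p)\to p'$.

The next lemma is due to \cite{Tr2,LT} for divisors, and it belongs in general to the theory of twisted K\"ahler-Einstein metrics \cite{B,BBJ}. We include a proof.

\begin{lemma}\label{stat}
Suppose that $m>0$ and that $\mu$ is not a sum of two equal atoms. Then the equation $\Ric(g)=\gamma g+\mu$ has at most one solution, and it has none unless $\mu$ is stable.
\end{lemma}

\begin{proof}
With $g=e^ug_\mu$, the equation reads $dd^cu=\gamma(\omega-e^ug_\mu)$. A solution of finite area has $u$ bounded by Lemma \ref{pot}, and it is a stationary bounded solution with $v=0$.

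We claim that the linearization $dd^c+\gamma g:W^{2,q}\to L^q$ is invertible for $q>1$ close to $1$. If a real $f\ne0$ lies in the kernel, then $X=f_{\bar z}/w$ is holomorphic by Lemma \ref{poinc}. Off the zeros of $X$ we have $w\in W^{1,q}_\loc$ and $(Xw)_z=-\gamma fw$. So $(\log w)_z=-(X'+\gamma f)/X$, and $(\log w)_{z\bar z}=-\gamma w$. Thus $\mu$ is supported on at most two points, contrary to Troyanov's theorem.

Put $\mu_s=(1-s)\mu+s\mu_1$, where $\mu_1=\frac m2\omega$ if $\mu$ is stable, and $\mu_1=m[\infty]$ otherwise. Let $I=[0,1]$ in the first case, and $I=(0,1]$ in the second. By the implicit function theorem, solutions continue uniquely in $s$ for a short distance, including at $s=0$.

Let $g_j$ be solutions for $\mu_{s_j}$, with $s_j\to s\in I$, and let $\phi_j^*g_j$ be balanced. By Lemma \ref{comp}, a subsequence converges to a solution for the marking $\lim\phi_j^*\mu_{s_j}=\lim\phi_j^*\mu_s$. As $\mu_s$ has no atom of mass exactly $m/2$, \eqref{degen} and Troyanov's theorem show that $\phi_j$ is bounded. Hence the solutions form a finite covering of $I$, possibly empty.

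There is no solution for $m[\infty]$. For $\frac m2\omega$, the solutions are isolated, hence invariant under rotations, and so $\omega$ is the only one. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}, parts (1) and (2)}

\emph{Case A: $b(t_j)$ is bounded for some $t_j\to\infty$.} The Ding functional
$$\mathcal F=-\frac14\int U_g\,g-\frac1\gamma\log\int e^{-\gamma U_g}g_\mu$$
satisfies $\dot{\mathcal F}=-\frac12\int v(e^v-1)\rho\le0$. It is bounded along $t_j$ by Proposition \ref{perel}, so it converges. Apply Lemma \ref{limit} with $\phi_j={\rm id}$. The limit has $v_\infty=0$, and so it solves $\Ric(g)=\gamma g+\mu$.

By Lemma \ref{stat}, either $\mu$ is a sum of two equal atoms and the limit is a football, or $\mu$ is stable and the limit is the unique solution $g_\infty$. In the latter case, the continuous curve $b(t)$ has exactly one limit point in $\mathbb H^3$, so it converges to that point. Then every sequence of times has a subsequence along which the flow tends to $g_\infty$, and (1) holds.

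\medskip
\emph{Case B: $b(t)$ leaves every compact set.} Apply Lemma \ref{limit} with $\phi_j=\phi_{t_j}$. The limiting marking has the form \eqref{degen}, so the limit is one of the solitons of Lemma \ref{sol}. If $\mu$ is a single atom, it is the required one. Otherwise $m-m_0>0$, and $q$ is a pole of the soliton. Consider the continuous function
$$\theta(t)=d(o,b(t+1))-d(o,b(t)).$$
Since $\phi_j^{-1}(o)\to q$, the numbers $\theta(t_j)$ converge to the change of the Busemann function of $q$ along the limiting barycenter, between the times $0$ and $1$. By Lemma \ref{sol}, this change depends only on $m_0$, and it has the sign of $2m_0-m$.

There are only countably many possible values of $m_0$, while the limit values of $\theta$ at infinity form an interval. So $\theta(t)$ converges. Its limit is nonnegative, because $d(o,b(t))\ge0$. Thus $m_0\ge m/2$ for every limit. It follows that $\mu$ is not stable and that $m_0=\beta$. Moreover $p=\infty$, unless $\mu$ is a sum of two equal atoms.

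\medskip
This proves (1). If $\mu$ is not stable, we have shown that every sequence of times has a subsequence, with M\"obius maps $\psi_j$, such that
$$\psi_j^*(g(t_j),\mu)\to(g_{sol},\beta'[0]+\beta[\infty]),\qquad\psi_j^{-1}(\infty)\to\infty .$$
(For two equal atoms we use the symmetry of the football.) After composing with rotations tending to the identity, we may take $\psi_j$ affine. Strong convergence is metrizable, so (2) follows. \qed

\section{Proof of Theorem \ref{main2}}

The support of $\mu'$ contains two points, and $A_t^*\mu'\to\beta[0]$. So if $A_t(z)=a_t+r_tz$, then $|r_t|\to\infty$ and $a_t/r_t\to0$. The function $Y(z/r)$ increases with $r$, and $\int Yg_*=0$. Hence $r(t)/|r_t|\to1$, and we may replace $A_t$ by $z\mapsto r(t)z$. A tilde will denote pull-back by this dilation.

By separation of variables, the eigenvalues of $-\Delta_*$ on the football are $\frac\gamma2l(l+1)$, where $l=n+|k|/\gamma$, $n\ge0$ and $k\in\mathbb Z$. Since $\gamma<1$, the first two are $0$ and $\gamma$, and both are simple. The others are at least $\gamma+\delta$ for some $\delta>0$. We have $\Delta_*Y=-\gamma Y$ and $\int Y^2g_*=\frac23$.

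\subsection{The neutral mode}

The following argument is of the three-interval type used by Simon \cite{Si}.

\begin{lemma}\label{mode}
We have $0<\varepsilon\to0$. For a choice of sign depending on $t$, both $\gamma\tilde v$ and $\tilde R-\gamma$ equal $\pm\varepsilon(Y+o(1))$, uniformly on $S^2$. With the same sign,
\begin{equation}\label{speed}
\frac d{dt}\log r^{2\gamma}=\pm\varepsilon(1+o(1)).
\end{equation}
\end{lemma}

\begin{proof}
Let $a(t)=\osc v(t)$. It is positive by Lemma \ref{stat}, and it tends to $0$ by Theorem \ref{main}. By \eqref{rho}, $H=O(a^2)$. Given $t_j\to\infty$, pull back $v(t_j+s)/a(t_j)$ by $z\mapsto r(t_j)z$. By Lemma \ref{smooth}, a subsequence converges locally uniformly for $s>0$, together with its Laplacian. The limit $f$ satisfies
$$\partial_sf=\Delta_*f+\gamma f,\qquad\int fg_*=0,\qquad|f(s)|\le e^{\gamma s}.$$
By the spectral gap and the $L^2$--$L^\infty$ bound for the heat semigroup, there is a constant $k$ with $|f(s)-kY|\le C_0e^{-\delta s}$ for $s\ge1$. Here $C_0$ depends only on $\gamma$.

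Fix $L\ge1$ with $C_0e^{-\delta L}<1/40$ and $e^{\delta L}>2$. If $\osc f(L)\ge\frac12$, then $\osc f(2L)>\frac12\osc f(L)$. Consequently, for all large $t$,
$$a(t+L)\ge\tfrac12a(t)\quad\Longrightarrow\quad a(t+2L)\ge\tfrac12a(t+L).$$
If the hypothesis failed for all large $t$, then $a$ would decay exponentially. By \eqref{evol}, $\rho_t$ would converge in $L^1$, and we would be in Case A, which is impossible. So the hypothesis holds at all times $t_0+nL$, for some $t_0$. With the first part of Lemma \ref{smooth}, this gives $a(t-s)\le C2^{s/L}a(t)$ for $0\le s\le t-t_0$.

The limits $f$ therefore exist for all real $s$, with $|f(-s)|\le C2^{s/L}$ for $s\geq 0$. Since $2^{1/L}<e^\delta$, the part of $f$ orthogonal to $Y$ vanishes. As $\osc f(0)=1$, we get $f=\pm Y/2$. Since $R-\gamma=-\Delta v$, this proves the claims on $\tilde v$ and $\tilde R$.

Finally, differentiating the relation $\int Y(z/r)g=0$ gives
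$$\Big(\frac d{dt}\log r^{2\gamma}\Big)\int\tfrac12(1-Y^2)\tilde g=\int Y(\tilde R-\gamma)\tilde g .$$
The integral on the left tends to $\frac23$, and \eqref{speed} follows.
\end{proof}

\subsection{The forcing term}

Put $k_p(z)=\log|1-p/z|^2-\log^+|p|^2$, and
$$h=\int k_p\,d\tilde\mu'(p),\qquad E=e^{-h}-1,\qquad\Phi(x)=e^{-x}-1+x\ge0 .$$
Thus $dd^ch=\tilde\mu'-\beta[0]$ on $S^2$. In the rest of this section, norms refer to $g_*$.

\begin{lemma}\label{force}
As $r\to\infty$, we have $\|E\|_q^2=o(N(r))$ for some $q>1$. If $M=\infty$, then $-\int YEg_*\sim\frac2\gamma N(r)$. If $M<\infty$, then $0<D<\infty$ and $-\int YEg_*\sim2\gamma Dr^{-2\gamma}$.
\end{lemma}

\begin{proof}
Let $n(p)=\min(1,|p|)^{2\gamma}$, so that $\int n\,d\tilde\mu'\le2N$. Fix $\theta\in(\frac12,1)$ with $2\gamma\theta<1$, and put $b_0=\beta/(1-\gamma/2)<1$. We claim that
\begin{equation}\label{kp}
\int|k_p|g_*\le Cn(p)^\theta,\qquad\int\Phi(bk_p)g_*\le Cb^2n(p).
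\end{equation}
The second bound is asserted for $0\le b\le\gamma/2$, and also for $0\le b\le b_0$ if $|p|\le1$.

Let $|p|\le1$. For the first bound, use $|k_p|\le C|p/z|^{2\gamma\theta}$ on $\{|z|\ge2|p|\}$, and scaling on the complement. For the second, use $\Phi(x)\le x^2\max(1,e^{-x})$ and $g_*\le2\gamma|z|^{2\gamma-2}dA$, and scale $p$ to $1$. The resulting integral converges at infinity because $\gamma<1$. For $|p|\ge1$, we have $k_p=\log|1/z-1/p|^2$, and both bounds are clear in the coordinate $1/z$. This proves \eqref{kp}.

Choose $\varrho$ so that $\eta=\mu'(\{|p|>\varrho\})\le\gamma^2/4$. Write $h=h_1+h_2$, splitting $\mu'$ at $|p|=\varrho$. By convexity,
$$\Phi(h)\le(1-\gamma/2)\,\Phi\Big(\frac{h_1}{1-\gamma/2}\Big)+\frac\gamma2\,\Phi\Big(\frac{2h_2}\gamma\Big).$$
Apply Jensen's inequality in $p$ to each term, and then \eqref{kp}. For $r\ge\varrho$ we obtain
$$\int\Phi(h)g_*\le C(\varrho/r)^{2\gamma}+C\eta N(r).$$
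Now $r^{2\gamma}N(r)$ increases to $M>0$. So $\int\Phi(h)g_*$ is $O(N)$, and it is $o(N)$ if $M=\infty$.

Since $E=\Phi(h)-h$, it follows from \eqref{kp} that $\|E\|_1\le CN^\theta$. Lemma \ref{pot} bounds $\|E\|_{q_0}$ when $1<q_0<1/\beta$ and $r$ is large. Interpolation gives $\|E\|_q^2=o(N)$ for $q$ close to $1$. Next,
\begin{equation}\label{lin}
\int Yhg_*=-\frac1\gamma\int Y\,dd^ch=\frac1\gamma\int(1-Y)\,d\tilde\mu'=\frac2\gamma N .
\end{equation}
This settles the case $M=\infty$.

Let $M<\infty$, and put $h_0(z)=\int\log|1-p/z|^2d\mu'(p)$. Then $g_\flat=e^{-h_0}|z|^{-2\beta}dA$, and $h(z)-h_0(rz)$ is a constant which tends to $0$. By Jensen's inequality and scaling, $J(\mu')=\int\Phi(h_0)|z|^{-2\beta}dA$ is finite. Averaging over circles shows that $\int_{|z|<\varrho}h_0|z|^{-2\beta}dA\to M/\gamma^2$. Hence
$$D=M/\gamma^2-J(\mu').$$
For $\mu'=\beta[p]$ the deficit is $0$. Indeed $\int_{|z|<1}|z-p|^{-2\beta}dA=1/\gamma+O(|p|^2)$ as $p\to0$, and we may scale. Thus $J(\beta[p])=\beta|p|^{2\gamma}/\gamma^2$. As $\Phi$ is strictly convex and $\mu'$ is not a point mass,
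$$J(\mu')<\beta^{-1}\int J(\beta[p])\,d\mu'(p)=M/\gamma^2 .$$
So $D>0$. Since $\int Yg_*=0$, replacing $h$ by $h_0(r\,\cdot)$ multiplies $\int YEg_*$ by a factor $1+o(1)$. After this replacement, \eqref{lin} and dominated convergence give
$$-r^{2\gamma}\int YEg_*\longrightarrow\frac2\gamma M-2\gamma J(\mu')=2\gamma D .\qedhere$$
\end{proof}

\subsection{The rate}

Write $\tilde g=g_*+dd^c\psi$. Comparing Ricci currents, we can choose the additive constant in $\psi$ so that
\begin{equation}\label{MA}
\tilde g=e^{\tilde v-\gamma\psi-h}g_* .
\end{equation}
The convergence of $\tilde g$ gives $\osc\psi\to0$. The area condition then gives $\psi\to0$ uniformly. By the definition of $r(t)$,
$$\int\psi Yg_*=-\gamma^{-1}\int Y(\tilde g-g_*)=0 .$$
The Green operator of the football is compact from $L^q(g_*)$ to $C^0$, and $Y$ spans the kernel of $\Delta_*+\gamma$. Therefore $\|\psi\|_\infty\le C\|(\Delta_*+\gamma)\psi\|_q$. Expanding \eqref{MA}, we find
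$$(\Delta_*+\gamma)\psi=\tilde v+E+Q,\qquad\|Q\|_q\le C(\varepsilon+\|\psi\|_\infty+\|E\|_q)^2 .$$
It follows that $\|\psi\|_\infty\le C(\varepsilon+\|E\|_q)$. We now integrate the equation against $Yg_*$, which annihilates the left side. By Lemma \ref{mode},
$$\pm\frac2{3\gamma}\,\varepsilon\,(1+o(1))=-\int YEg_*+O(\|E\|_q^2).$$
Lemma \ref{force} shows that the sign is $+$ for large $t$. Together with \eqref{speed}, we obtain
\begin{equation}\label{ode}
\frac d{dt}\log r^{2\gamma}\sim\varepsilon\sim KN(r),
\end{equation}
where $K=3$ if $M=\infty$, and $K=3\gamma^2D/M$ if $M<\infty$.

Integrating \eqref{ode} gives part (2). If $M<\infty$, it says that $\frac d{dt}r^{2\gamma}\to\Lambda$. So $r^{2\gamma}\sim\Lambda t$ and $\varepsilon\sim1/t$. The formula for $g(t)$ is \eqref{MA} in the original coordinate, and this proves (1).

In both cases $r^{2\gamma}N(r)$ is increasing in $r$. So for large $t$,
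$$\frac d{dt}\frac1N\le\frac1N\,\frac d{dt}\log r^{2\gamma}=K+o(1).$$
Hence $1/\varepsilon\sim1/(KN)\le(1+o(1))t$, which completes the proof of Theorem \ref{main2}. \qed

\section{The cuspidal case}

Let $\beta=1$ and $\alpha=1-\beta'=2\gamma$. The unnormalized flow has area $\alpha(T-s)$, where $T=1/\gamma$. Put $V_\kappa=U_\kappa+\kappa(S^2)\log(1+|z|^2)$. This potential ignores any mass at $\infty$, and
\begin{equation}\label{V}
V_\kappa\le\kappa(\C)\log(1+|z|^2)\qquad\text{if }\kappa\ge0 .
\end{equation}
It suffices to show that every sequence $s_j\to T$ has a subsequence with the convergence asserted in Theorem \ref{main}(3). Then $\lambda_t\to\infty$ automatically, because the cigar has infinite area. No curvature bound is available, so we shall work with curvature measures.

\subsection{An ancient limit}

In Proposition \ref{rough}, the positive measure $\sigma^+=\sigma+\hat g/s$ has mass $\alpha T/s$. It has no atom in $\C$, because $u$ is locally bounded above. It has none at $\infty$, because by Jensen's inequality on circles the area would be infinite. So we can choose affine maps $A_j$ such that $A_j^*\sigma^+(s_j)$ gives mass at least $\alpha/2$ to the closed unit disc, and less than $\alpha/2$ to every closed disc of radius $1/2$. Set
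$$g_j(t)=\lambda_jA_j^*\hat g(s_j+t/\lambda_j),\qquad t\le0,$$
where $\lambda_j$ is chosen so that the unit disc has area $1$ at $t=0$. Then $\lambda_j\to\infty$, and
$$g_j(t)=e^{c_j(t)-V_{\mu_j+\sigma_j(t)}}dA,\qquad\mu_j=A_j^*\mu' .$$
The negative part of $\sigma_j(t)$ has mass tending to $0$. We may assume that $\mu_j\to\mu_\infty$ weakly on $S^2$.

At $t=0$, the limiting atoms in $\C$ have mass at most $\beta'+\alpha/2<1$. By Lemma \ref{pot}, $c_j(0)$ is bounded and $g_j(0)$ is precompact in $L^1_\loc(\C)$. For $t<0$, Proposition \ref{rough} gives $g_j(t)\ge(1-o(1))g_j(0)$ and $\int|g_j(t)-g_j(t')|\le C|t-t'|$. So $c_j(t)$ is locally bounded, and so are the areas of fixed discs. Any limit of $\mu_j+\sigma_j(t)$ is a probability measure. By Fatou's lemma it is not a point mass in $\C$. So $g_j(t)$ is precompact as well.

Passing to a subsequence, we get $g_j(t)\to G(t)$ in $L^1_\loc$ for all $t\le0$. The logarithms of the densities also converge, and on $\C$ we have
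\begin{equation}\label{G}
\partial_tG=dd^c\log G+\mu_\infty,\qquad G(t)=e^{c(t)-V_{\mu_\infty+\sigma_\infty(t)}}dA .
\end{equation}
Here $\sigma_\infty(t)\ge0$ has mass $\alpha$ on $S^2$, and $\sigma_\infty(0)(\C)\ge\alpha/2$. By \eqref{V}, $G(t)$ has infinite area.

\begin{lemma}\label{approx}
For each $\tau>0$, the metric $G(0)$ is the $L^1_\loc$ limit of the time $0$ slices of smooth unnormalized flows on $S^2\times[-\tau,0]$, which have $R>0$ and whose markings tend to $\mu_\infty$.
\end{lemma}

\begin{proof}
Put $b=1+\alpha-\sigma_\infty(-\tau)(\C)\ge1$, and
$$g_{j,k}=e^{c(-\tau)-V_{\mu_j+\sigma_\infty(-\tau)}}(1+|z|^2/k^2)^{-b}\,dA .$$
The Ricci current of $g_{j,k}$ on $S^2$ is $\mu_j$ plus a positive measure independent of $j$. Its limit as $j\to\infty$ has all atoms of mass less than $1$. So $g_{j,k}$ converges in $L^1(S^2)$ to $(1+|z|^2/k^2)^{-b}G(-\tau)$. The area of this limit tends to infinity with $k$.

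For large $k$, run the flow with marking $\mu_j$ from $g_{j,k}$ on $[-\tau,0]$. Since $\mu_j\le\mu_j+[\infty]$, \eqref{contr} gives $\int(g_{j,k}(t)-g_j(t))_+\to0$ as $j\to\infty$. Mollifying $\mu_j$ and the positive measure by a positive kernel, we approximate these flows by smooth ones with $R>0$. A diagonal choice yields smooth flows $g'_n(t)$ with $R>0$ and markings tending to $\mu_\infty$, such that
$$g_n'(-\tau)\to G(-\tau),\qquad(g_n'(t)-G(t))_+\to0\qquad\text{in }L^1_\loc .$$

These flows decrease in time, and they lose a total area of at most $2\tau$. So they are locally uniformly integrable, and they keep a definite area in a large disc. By Lemma \ref{pot}, a subsequence converges, with its logarithm, to a solution $G'\le G$ of the equation in \eqref{G}. It satisfies $G'(-\tau)=G(-\tau)$ and $\int(G-G')(t)\le2\tau$.

Write $G'(0)=e^{c-V_\kappa}dA$, where $\kappa\ge0$ has mass $2$ on $S^2$. This metric has infinite area near $\infty$, so $\kappa(\{\infty\})\ge1$ by Lemma \ref{pot}. By \eqref{V}, $G'(t)\ge G'(0)\ge e^c(1+|z|^2)^{-1}dA$.

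The function $\Psi=\int_{-\tau}^0\log(G/G')\,dt$ is nonnegative, and $dd^c\Psi=G(0)-G'(0)\ge0$. As $\log(G/G')\le(G-G')/G'$, we have $\int\Psi\,(1+|z|^2)^{-1}dA<\infty$. But the circular means of $\Psi$ are nondecreasing. So $\Psi=0$, and $G'(0)=G(0)$.
\end{proof}

\subsection{Identification of the limit}

As in the work of Daskalopoulos and Sesum on eternal solutions \cite{DS1}, rigidity will come from Hamilton's Harnack inequality \cite{H}. For a smooth unnormalized flow with $R>0$, put $Q=\Delta\log R+R$. Formula \eqref{boch} and $\mu\ge0$ give
$$\Box Q\ge2\,{\rm Re}\langle\nabla Q,\nabla\log R\rangle+Q^2 .$$
So $Q\ge-1/\tau$ after a time $\tau$. Write the metric at that time as $e^{u-V_\mu}dA$, so that $\Delta u=-R$ on $\C$. Put $F=e^{-u}$ and $P=R+|\nabla u|^2$. Then $dd^cF=Pe^{-V_\mu}dA$. By \eqref{boch},
$$\Delta P\ge RQ+R\,|\nabla\log R-\nabla u|^2+|\bar\partial\nabla u|^2 ,$$
and hence
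\begin{equation}\label{P}
\Delta(P-u/\tau)\ge|\bar\partial\nabla u|^2 .
\end{equation}

By Lemma \ref{approx}, we may apply this to smooth metrics $g_n\to G(0)$, with markings tending to $\mu_\infty$ and with $\tau_n\to\infty$. Write $G(0)=e^{u-V}dA$, where $V=V_{\mu_\infty}$, and let $F=e^{-u}$. By Lemma \ref{pot} and \eqref{V}, $u_n\to u$ in every $L^p_\loc$, the subharmonic functions $F_n$ are locally uniformly bounded, and $F\le C(1+|z|^2)^\alpha$.

The masses of $dd^cF_n$ are locally bounded, so $P_n\ge0$ is bounded in $L^1_\loc$. By \eqref{P} and the compactness of subharmonic functions, a subsequence of $P_n$ converges in every $L^p_\loc$ to a subharmonic function $P\ge0$. It satisfies $dd^cF=Pe^{-V}dA$. For $r\ge1$,
$$\int_{|z|<r}P\,dA\le Cr^{2\mu_\infty(\C)}\sup_{|z|<2r}F\le Cr^{2\mu_\infty(\C)+2\alpha}\le Cr^2 .$$
So $P$ is bounded, and therefore constant. If $P=0$, then $F$ is harmonic and nonnegative, hence constant, contrary to $\sigma_\infty(0)(\C)>0$. Thus $P>0$, and the same estimate forces $\mu_\infty(\C)=\beta'$.

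Now \eqref{P} gives $\bar\partial\nabla u_n\to0$ in $L^2_\loc$, since the densities of $g_n$ are locally bounded below. Caccioppoli's inequality bounds $F_n$ in $W^{1,2}_\loc$. So $-\nabla u_n=e^{V_{\mu_n}}(F_n)_{\bar z}\partial_z$ converges in distributions to $X\partial_z$, where $X=e^VF_{\bar z}$, and $X$ is entire. By Caccioppoli's inequality again,
$$\int_{|z|<r}|X|\,dA\le Cr^{2\beta'+1+2\alpha}=Cr^3 ,$$
so $X$ has degree at most $1$.

We have $(Xe^{-V})_z=Pe^{-V}$, so $X\not\equiv0$. Off the zeros of $X$, this is a linear equation with holomorphic coefficients for the real function $e^{-V}$. It shows that $V$ is smooth there, with $V_z=(X'-P)/X$. If $X$ were constant, $V$ would grow linearly, contrary to \eqref{V}. So $X=k(z-a)$ for some $k\ne0$, and $V$ is harmonic off $a$. Thus $\mu_\infty=\beta'[a]$, and $k=P/\alpha>0$. Integrating $F_{\bar z}=Xe^{-V}$, we find
$$F=C_1|z-a|^{2\alpha}+C_2,\qquad C_1>0 .$$
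Finally $C_2>0$, because $F\ge0$ and $G(0)$ has locally finite area.

Up to an affine map and a constant factor, $G(0)$ is therefore the conical cigar. This metric is complete, so Reshetnyak's theorem on large discs gives pointed Gromov-Hausdorff convergence. The proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{PSSWe}
\small
\bibitem[B]{B} B. Berndtsson, \emph{A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015).
\bibitem[BBJ]{BBJ} R. Berman, S. Boucksom and M. Jonsson, \emph{A variational approach to the Yau-Tian-Donaldson conjecture}, J. Amer. Math. Soc. 34 (2021).
\bibitem[BM]{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. PDE 16 (1991).
\bibitem[Ch]{Ch} B. Chow, \emph{The Ricci flow on the 2-sphere}, J. Differential Geom. 33 (1991).
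\bibitem[CS]{CS} T. Collins and G. Sz\'ekelyhidi, \emph{The twisted K\"ahler-Ricci flow}, arXiv:1207.5441.
\bibitem[DE]{DE} A. Douady and C. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986).
\bibitem[DP]{DP} P. Daskalopoulos and M. del Pino, \emph{Type II collapsing of maximal solutions to the Ricci flow in $\mathbb R^2$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007).
\bibitem[DS1]{DS1} P. Daskalopoulos and N. Sesum, \emph{Eternal solutions to the Ricci flow on $\mathbb R^2$}, arXiv:math/0603525.
\bibitem[DS2]{DS2} P. Daskalopoulos and N. Sesum, \emph{Type II extinction profile of maximal solutions to the Ricci flow in $\mathbb R^2$}, arXiv:math/0606288.
\bibitem[F]{F} A. Futaki, \emph{K\"ahler-Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.
\bibitem[GZ]{GZ} V. Guedj and A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow}, arXiv:1306.4089.
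\bibitem[H]{H} R. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988).
\bibitem[L]{L} S. T. Lam, \emph{Complete asymptotics of the K\"ahler-Ricci flow on K-semistable Fano manifolds}, arXiv:2612.13494.
\bibitem[LT]{LT} F. Luo and G. Tian, \emph{Liouville equation and spherical convex polytopes}, Proc. Amer. Math. Soc. 116 (1992).
\bibitem[LZ]{LZ} J. Liu and X. Zhang, \emph{The conical K\"ahler-Ricci flow on Fano manifolds}, arXiv:1402.1832.
\bibitem[MRS]{MRS} R. Mazzeo, Y. Rubinstein and N. Sesum, \emph{Ricci flow on surfaces with conic singularities}, arXiv:1306.6688.
\bibitem[PSSW1]{PSSW1} D. H. Phong, J. Song, J. Sturm and X. Wang, \emph{The Ricci flow on the sphere with marked points}, arXiv:1407.1118.
\bibitem[PSSW2]{PSSW2} D. H. Phong, J. Song, J. Sturm and X. Wang, \emph{Convergence of the conical Ricci flow on $S^2$ to a soliton}, arXiv:1503.04488.
\bibitem[PSSWe]{PSSWe} D. H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The K\"ahler-Ricci flow and the $\bar\partial$ operator on vector fields}, J. Differential Geom. 81 (2009).
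\bibitem[Re]{Re} Yu. G. Reshetnyak, \emph{Two-dimensional manifolds of bounded curvature}, Geometry IV, Encyclopaedia Math. Sci. 70, Springer, 1993.
\bibitem[Si]{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).
\bibitem[ST]{ST} N. Sesum and G. Tian, \emph{Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008).
\bibitem[Th]{Th} W. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998).
\bibitem[Tr1]{Tr1} M. Troyanov, \emph{Metrics of constant curvature on a sphere with two conical singularities}, Lecture Notes in Math. 1410, Springer, 1989.
\bibitem[Tr2]{Tr2} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991).
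\bibitem[TY]{TY} P. Topping and H. Yin, \emph{Smoothing a measure on a Riemann surface using Ricci flow}, arXiv:2107.14686.
\bibitem[Y]{Y} H. Yin, \emph{Analysis aspects of Ricci flow on conical surfaces}, arXiv:1605.08836.
\end{thebibliography}

\end{document}
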